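\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Quantitative bounds for the Ricci flow]{Optimal quantitative bounds for the Ricci flow\\ in terms of the critical curvature norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ricci flow on a closed manifold of dimension $n\ge3$. For odd $n$ we bound the curvature at a point by a single exponential of the scale-invariant integral $\int|\Rm|^{n/2}$, taken over a ball at the same time. No smallness is assumed, and the constants depend only on $n$ and on a lower entropy bound. The exponential is optimal, and the bound is false in dimension four. It follows that in odd dimensions the integral is at least $c|\log(T-t)|$ at all times close to a finite singular time $T$, provided the diameter stays bounded from below. The same rate holds in every dimension if some singular point has no flat tangent flow. It holds for the scalar curvature alone if some singular point has no Ricci-flat tangent flow, as happens for Type I flows. The proof counts scales: an annulus with little curvature, at a scale where the entropy is almost constant, forces a flat conical neck.

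\medskip
\noindent\textit{Keywords: Ricci flow, quantitative regularity, critical norm, blowup rate.}

\medskip
\noindent\textit{Mathematics Subject Classification: 53E20, 35B44, 35K55.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of the relevant literature}
Throughout, $M$ is a closed connected manifold of dimension $n\ge3$, and $g(t)$ is a smooth solution on $M$ of the Ricci flow
\begin{equation}\label{RF}
\partial_tg=-2\Ric .
\end{equation}
If the maximal existence time $T$ is finite, then the curvature blows up, and in fact \cite{Ham}
\begin{equation}\label{lower}
\max_M|\Rm|(\cdot,t)\ge \frac{c_n}{T-t}.
\end{equation}

The rescaling $g(t)\mapsto\lambda^2g(\lambda^{-2}t)$ preserves \eqref{RF}. It preserves the $L^q_tL^p_x$ norm of $\Rm$ exactly when $\frac n{2p}+\frac1q=1$. Wang \cite{Wang} proved that the flow extends past $T$ if the invariant norm with $p=q$ is finite, and Di Matteo \cite{DM} treated the range $n/2<p<\infty$. In these cases the norm over a short time interval is small. This is lost at the endpoint $p=n/2$, $q=\infty$, where the quantity in question is
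\begin{equation}\label{crit}
\int_M|\Rm|^{n/2}\,dg_t .
\end{equation}
It is constant on a shrinking round sphere, so any statement about it must allow for collapse to a point.

Ye \cite{Ye} obtained curvature bounds when the integral is small on balls. For large values and $n=3$, Hongnian Huang \cite{HuangN} showed that the $L^{3/2}$ norm of the scalar curvature is unbounded at a singular time, unless $M$ is covered by $S^3$. The results in higher dimensions in \cite{Hama,HuangH,LS} assume a subcritical bound on the scalar curvature. The scalar curvature is known to blow up at Type I singularities \cite{EMT}. Recent preprints show that it is unbounded at every singular time in dimension four \cite{O1}, and that it can stay bounded in high dimensions \cite{O2}.

For other equations the endpoint question has been studied in quantitative form. Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved that the $L^3$ norm of a solution of the Navier--Stokes equations is unbounded at a singularity. Tao \cite{Tao} turned this into a triple exponential bound, and hence a triple logarithmic blowup rate along a sequence of times. Barker and Prange \cite{BP} obtained a logarithmic rate under a Type I assumption. Earlier, Merle and Rapha\"el \cite{MR} had obtained a power of a logarithm for radial Schr\"odinger equations. We know of no corresponding rate for \eqref{crit} in the literature. The purpose of this paper is to find it.

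\subsection{Main results and strategy of the proofs}
Let $\mu(g,\tau)$ be Perelman's entropy, recalled in \eqref{mu}. For a flow on $[t_0-r^2,t_0]$ we use the noncollapsing condition
\begin{equation}\label{ent}
\mu(g(t),\tau)\ge-Y\qquad\text{for all } t\in[t_0-r^2,t_0],\quad 0<\tau\le r^2 .
\end{equation}
For a flow on a finite interval $[0,T)$ it holds whenever $r^2\le t_0<T$, with $Y$ depending only on $g(0)$ and $T$ \cite{Per}.

\begin{theorem}[Quantitative regularity]\label{thm1}
Let $g(t)$, $t\in[t_0-r^2,t_0]$, be a Ricci flow satisfying \eqref{ent}. Assume that $n$ is odd, or that $Y<\log2$. If $B_{t_0}(x_0,r)\ne M$, then
\begin{equation}\label{main}
|\Rm|(x_0,t_0)\le \frac{C}{r^2}\exp\Big(C\int_{B_{t_0}(x_0,r)}|\Rm|^{n/2}\,dg_{t_0}\Big),
\end{equation}
where $C$ depends only on $n$ and $Y$.
\end{theorem}

The curvature enters the right-hand side at the time $t_0$ only. In Appendix \ref{app} we show that the exponential cannot be replaced by a function of slower growth, and that \eqref{main} fails for $n=4$ and large $Y$.

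Because only one time is involved, we get a blowup rate at every time, and not only along a sequence. Put $D(t)=\min\{1,\diam(M,g(t))\}$.

\begin{theorem}\label{thm2}
Let $n$ be odd, and let $g(t)$, $t\in[0,T)$, be a Ricci flow with finite maximal time $T$. There are $c,C>0$, depending only on $g(0)$ and $T$, such that for $T/2\le t<T$
\begin{equation}\label{rate}
\int_M|\Rm|^{n/2}\,dg_t\ge c\log\frac{D(t)^2}{T-t}-C .
\end{equation}
In particular, if $\liminf_{t\nearrow T}\diam(M,g(t))>0$, then
\[
\liminf_{t\nearrow T}\ \frac1{|\log(T-t)|}\int_M|\Rm|^{n/2}\,dg_t>0 .
\]
\end{theorem}

The last theorem holds in all dimensions. Following Bamler \cite{Ba2}, we represent a point at time $T$ by a conjugate heat kernel. Its tangent flows are recalled in Subsection \ref{tangent}.

\begin{theorem}\label{thm3}
Let $n\ge3$, let $g(t)$, $t\in[0,T)$, be a Ricci flow with $T<\infty$, and let $\bar\nu$ be a conjugate heat kernel based at time $T$.
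\begin{itemize}
\item[(a)] If no tangent flow of $\bar\nu$ is Ricci-flat, then \eqref{rate} holds with $|\Rm|$ replaced by the positive part $R_+$ of the scalar curvature.
\item[(b)] If no tangent flow of $\bar\nu$ is flat, then \eqref{rate} holds.
\end{itemize}
Here $c$ and $C$ depend on the flow and on $\bar\nu$.
\end{theorem}

Part (a) applies at the singular points of a Type I flow, where the tangent flows are smooth non-flat shrinking solitons \cite{EMT,Ba2}. The one case in which we do not prove \eqref{rate} is that of an even-dimensional flow in which every singular point has a flat tangent flow.

\medskip
\noindent\textbf{Proof strategy.} As in \cite{MR,Tao}, we show that each scale at which the solution concentrates leaves a definite amount of the critical norm in an annulus at the final time, and then we add over disjoint annuli. As in Cheeger and Naber \cite{CN}, a monotone quantity, here the pointed entropy, lets us discard the boundedly many scales at which the flow is not almost self-similar. It remains to prove regularity at a scale where the entropy is almost constant and a wide annulus carries almost no curvature. There are three steps.

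First, the information at the final time has to be carried backward. Tao uses Carleman inequalities for this. We use instead that the scalar curvature is an almost nonnegative supersolution of the heat equation. If it were positive on a set of definite heat kernel measure, it would be bounded below on part of the annulus at the final time. This is a parabolic version of the lower bound of Chow, Lu and Yang \cite{CLY} for solitons. So the flow is almost Ricci-flat in an integral sense, and the potential of the heat kernel almost satisfies the equations of $|x|^2/4$ on $\R^n$.

Second, Bamler's backward pseudolocality theorem makes the annulus regular at earlier times. The equations for the potential then hold there pointwise, up to small errors. A level set of the potential is therefore close to a space form $S^{n-1}/\Gamma$.

Third, an integration by parts bounds the distribution of the potential, with no information on the region inside the annulus. Comparing with the mass of the conical neck, we find that the entropy is at least $-\log|\Gamma|$. In odd dimensions $\Gamma$ is trivial once $M$ is oriented, an observation familiar from Einstein metrics \cite{And}. Regularity then follows from the $\eps$-regularity theorem.

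\medskip
\noindent\textbf{Organization of the paper.} Section \ref{pre} collects the known results that we use. Section \ref{basic} contains two estimates on a single time slice. The three steps above are carried out in Section \ref{prop}, and the theorems are proved in Section \ref{proofs}. Appendix \ref{app} discusses sharpness.

\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $d_t$, $B_t(x,r)$ and $dg_t$ for the distance, the open balls and the volume measure of $g(t)$, and $|E|$ for the volume of a set. The heat kernel of $\partial_t-\Delta_{g(t)}$ is $K(x,t;y,s)$, and
\[
d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s,\qquad s<t,
\]
is a probability measure. The symbol $\Gamma$ denotes a finite subgroup of $O(n)$ that acts freely on $S^{n-1}$. Unless stated otherwise, the constants $c,C$ depend only on $n$ and $Y$. We use Shi's derivative estimates and the compactness theorems of Cheeger--Gromov and Hamilton freely; see \cite{Ham}.

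\subsection{Entropy and heat kernels}
Perelman's entropy is
\begin{equation}\label{mu}
\mu(g,\tau)=\inf_{\|w\|_{L^2}=1}\int_M\Big(\tau\big(4|\nabla w|^2+Rw^2\big)-w^2\log w^2\Big)dg-\frac n2\log(4\pi\tau)-n .
\end{equation}
Fix $(x,t)$ and write $d\nu=d\nu_{x,t;t-\tau}=(4\pi\tau)^{-n/2}e^{-f}dg_{t-\tau}$. The pointed entropies are
\[
\cN_{x,t}(\tau)=\int f\,d\nu-\frac n2,\qquad
\cW_{x,t}(\tau)=\int\big(\tau(|\nabla f|^2+R)+f-n\big)\,d\nu .
\]
They satisfy \cite{Per,HN}
\begin{gather}
\mu(g(t-\tau),\tau)\le\cW(\tau)\le\cN(\tau)=\frac1\tau\int_0^\tau\cW(\sigma)\,d\sigma\le0,\label{WN}\\
\cW'(\tau)=-2\tau\int\Big|\Ric+\nabla^2f-\frac g{2\tau}\Big|^2d\nu .\label{mono}
\end{gather}
Perelman's Harnack inequality \cite[\S9]{Per}, applied to a constant path, gives
\begin{equation}\label{diag}
K(y,t;y,t-1)\ge(4\pi)^{-n/2}\exp\Big(-\frac12\int_0^1\sqrt\sigma\,R(y,t-\sigma)\,d\sigma\Big).
\end{equation}

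Since $(\partial_t-\Delta)R=2|\Ric|^2\ge\frac2nR^2$, a flow that starts at time $s_0$ has $R(\cdot,s)\ge-\frac n{2(s-s_0)}$. The same equation gives
\begin{equation}\label{scal}
\frac d{ds}\int R\,d\nu_{x,t;s}=2\int|\Ric|^2d\nu_{x,t;s},\qquad
\int R\,d\nu_{x,t;s}\le\min\Big\{R(x,t),\frac n{2(t-s)}\Big\}.
\end{equation}

The next lemma is due to Bamler. Parts (ii) and (iii) extend results of Hein and Naber \cite{HN}.

\begin{lemma}[{\cite[Theorems 7.1, 11.1 and 10.2]{Ba1}}]\label{bam}
There are $C_n,\eps_n>0$ such that the following hold for every flow on $[t-\tau,t]$.
\begin{itemize}
\item[(i)] If $R\ge-1/\tau$, then $K(x,t;\cdot,t-\tau)\le C_n\tau^{-n/2}e^{-\cN_{x,t}(\tau)}$.
\item[(ii)] If $\nu=\nu_{x,t;t-\tau}$ and $\int h\,d\nu=0$, then $\int|h|\,d\nu\le C_n\sqrt\tau\int|\nabla h|\,d\nu$.
\item[(iii)] If $\cN_{x,t}(\tau)\ge-\eps_n$, then $|\Rm|(x,t)\le C_n/\tau$.
\end{itemize}
\end{lemma}

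\begin{lemma}[{Zhang \cite[Theorem 3.2]{Zh}}]\label{zhang}
Let $h$ solve the heat equation on $M\times[s,t]$, with $0<h\le A$. Then $|\nabla h|\le h\sqrt{\log(A/h)/(t-s)}$ at time $t$. Hence
\[
\sqrt{\log\frac A{h(x,t)}}\le\sqrt{\log\frac A{h(y,t)}}+\frac{d_t(x,y)}{2\sqrt{t-s}} .
\]
\end{lemma}

\begin{lemma}[{Backward pseudolocality \cite[Theorem 2.47]{Ba2}}]\label{back}
For each $\alpha\in(0,\frac12)$ there is $\eps=\eps(n,\alpha)>0$ with the following property. Suppose that the flow is defined on $[t-s^2,t]$, and that at time $t$ we have $|B_t(x,s)|\ge\alpha s^n$ and $|\Rm|\le(\alpha s)^{-2}$ on $B_t(x,s)$. Then $|\Rm|\le(\eps s)^{-2}$ on $B_t(x,\eps s)\times[t-\eps^2s^2,t]$.
\end{lemma}

\subsection{Tangent flows}\label{tangent}
This subsection is needed only for Theorem \ref{thm3}. Let the flow be defined on $[0,T)$. A \emph{conjugate heat kernel based at time $T$} is a limit $(\bar\nu_t)_{t<T}$ of measures $\nu_{x_j,t_j;t}$ with $t_j\nearrow T$. It solves the conjugate heat equation. By the variance bound in \cite[Section 3]{Ba1}, for each $t$ there is a point $x_t$ with $\int d_t(x_t,\cdot)^2\,d\bar\nu_t\le H_n(T-t)$, where $H_n$ depends only on $n$.

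For $s<t$ and a Borel set $E$ we have $\bar\nu_s(E)=\int\nu_{x,t;s}(E)\,d\bar\nu_t(x)$. The integrand is $(t-s)^{-1/2}$-Lipschitz by Lemma \ref{zhang}. Therefore
\begin{equation}\label{TV}
|\bar\nu_s(E)-\nu_{x_t,t;s}(E)|\le\Big(\frac{H_n(T-t)}{t-s}\Big)^{1/2}.
\end{equation}

We use the following from \cite[Theorems 2.4, 2.5 and 2.37]{Ba2}. For every sequence $\rho_j\to0$, the flows $\rho_j^{-2}g(T+\rho_j^2t)$, together with $\bar\nu$, subconverge to a possibly singular shrinking soliton, called a \emph{tangent flow}. The time slices of its regular part are connected and homothetic to each other. Each of them carries a probability measure with smooth positive density. On compact subsets of the regular part, the metrics and the densities converge smoothly under time-preserving embeddings. We call a tangent flow \emph{flat}, or \emph{Ricci-flat}, if its regular part is.

\section{Some preliminary estimates}\label{basic}

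The first lemma is a form of Perelman's noncollapsing argument; compare Topping \cite{Top}.

\begin{lemma}\label{vol}
There is $\kappa=\kappa(n,Y)>0$ such that, if $\mu(g,\tau)\ge-Y$ for all $\tau\le s^2$, then every $y\in M$ satisfies
\[
s^{-n}|B(y,s)|+\int_{B(y,s)}R_+^{n/2}\,dg\ge\kappa .
\]
In particular, if $|\Rm|\le\Lambda s^{-2}$ on $B(y,s)$, then $|B(y,s)|\ge c(n,Y,\Lambda)s^n$.
\end{lemma}

\begin{proof}
Take $\kappa$ smaller than the volume of the Euclidean unit ball, with $\log\kappa\le-Y-17\cdot2^n$. Put $V(\sigma)=|B(y,\sigma)|$ and suppose that $V(s)<\kappa s^n$. Let $\sigma<s$ be the smallest positive radius with $V(\sigma)=\kappa\sigma^n$. Then $V(\sigma/2)\ge2^{-n}V(\sigma)$.

Let $0\le\phi\le1$ equal $1$ on $B(y,\sigma/2)$ and vanish outside $B(y,\sigma)$, with $|\nabla\phi|\le2/\sigma$. Use $w=\phi/\|\phi\|_{L^2}$ and $\tau=\sigma^2$ in \eqref{mu}. Jensen's inequality gives $-\int w^2\log w^2\le\log V(\sigma)$, so
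\[
-Y\le2^n\Big(16+\frac{\sigma^2}{V(\sigma)}\int_{B(y,\sigma)}R_+\,dg\Big)+\log\kappa .
\]
Thus the mean of $R_+$ over $B(y,\sigma)$ is at least $\sigma^{-2}$. By H\"older's inequality, $\int_{B(y,\sigma)}R_+^{n/2}\,dg\ge\sigma^{-n}V(\sigma)=\kappa$.
\end{proof}

\begin{lemma}\label{small}
There are $\eps_1,c_1\in(0,1)$, depending only on $n$ and $Y$, with the following property. Let \eqref{ent} hold, let $s\le r$, and suppose that $\int_{B_{t_0}(y,s)}|\Rm|^{n/2}\,dg_{t_0}\le\eps_1$. Then
\[
|\Rm|\le(c_1s)^{-2}\quad\text{on } B_{t_0}(y,c_1s)\times[t_0-c_1^2s^2,t_0].
\]
\end{lemma}

\begin{proof}
We work at time $t_0$. Let $z$ maximize $(s-d(y,z))^2|\Rm|(z)$ over the closed ball $\overline B(y,s)$, and suppose that the maximum is at least $16$. Then $\lambda=|\Rm|(z)^{-1/2}\le(s-d(y,z))/4$. Hence $B(z,2\lambda)\subset B(y,s)$, and $|\Rm|\le4\lambda^{-2}$ on $B(z,2\lambda)$.

By Lemmas \ref{vol} and \ref{back} and Shi's estimates, $|\nabla\Rm|\le C\lambda^{-3}$ on $B(z,c\lambda)$. So $|\Rm|\ge\frac12\lambda^{-2}$ on a ball $B(z,c'\lambda)$, whose volume is at least $c\lambda^n$. This is impossible if $\eps_1$ is small.

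The maximum is therefore less than $16$, and $|\Rm|\le64s^{-2}$ on $B(y,s/2)$. Apply Lemmas \ref{vol} and \ref{back} once more.
\end{proof}

\section{Regularity and propagation}\label{prop}

In this section $(M_i,g_i(t))$, $t\in[-r_i^2,0]$, is a sequence of Ricci flows with $r_i\to\infty$. They satisfy \eqref{ent} with $t_0=0$, $r=r_i$ and a fixed $Y$. We are given points $x_i$ with $B_0(x_i,r_i)\ne M_i$. We usually omit the index $i$, and write
\[
d=d_0(x_i,\cdot),\qquad\nu_\tau=\nu_{x_i,0;-\tau},\qquad A_i=\{1\le d<r_i\}.
\]
The entropies are based at $(x_i,0)$. Since $M_i$ is connected, $d$ takes every value in $[0,r_i]$. We assume that
\begin{equation}\label{S}
\cW(r_i^{-2})-\cW(r_i^2)\to0,\qquad\int_{A_i}R_+^{n/2}\,dg_0\to0 .
\end{equation}
By \eqref{WN} and \eqref{mono}, after passing to a subsequence, $\cW(\tau)$ and $\cN(\tau)$ converge to the same constant $W\in[-Y,0]$, locally uniformly in $\tau>0$. Also $R\ge-o(1)$ on $M_i\times[-4,0]$.

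\begin{proposition}[Back propagation]\label{static}
We have $\int_1^2\int|\Ric|^2\,d\nu_\tau\,d\tau\to0$.
\end{proposition}

\begin{proof}
Fix $\tau\in[\frac12,2]$ and $\eta>0$, and let $E=\{R(\cdot,-\tau)\ge\eta\}$. We claim that $\nu_\tau(E)\to0$.

Otherwise $\nu_\tau(E)\ge\beta>0$ along a subsequence. The function $h(y,t)=\nu_{y,t;-\tau}(E)$ solves the heat equation, with $0<h\le1$ and $h(x_i,0)\ge\beta$. Lemma \ref{zhang} on $[-\frac14,0]$ gives $h(\cdot,0)\ge\beta'$ on $\{d\le3\}$, where $\beta'>0$ depends only on $\beta$. By \eqref{scal},
\[
R(y,0)\ge\int R\,d\nu_{y,0;-\tau}\ge\eta\beta'-o(1)\qquad\text{if } d(y)\le3 .
\]
Take a ball $B=B_0(y,1)$ with $d(y)=2$. It lies in $A_i\cap\{d\le3\}$. By \eqref{S}, $\int_BR_+^{n/2}\,dg_0\to0$, and the lower bound on $R$ then gives $|B|\to0$. This contradicts Lemma \ref{vol} and proves the claim.

Thus $R\to0$ in measure with respect to $d\nu_\tau\,d\tau$, for $\tau\in[\frac12,2]$. By \eqref{scal}, the function $S(\tau)=\int R\,d\nu_\tau$ is nonincreasing and satisfies $-o(1)\le S\le n$ on this interval. By \eqref{scal} again, $\Ric$ is bounded in $L^2(d\nu_\tau\,d\tau)$, and hence so is $R$. It follows that $R\to0$ in $L^1(d\nu_\tau\,d\tau)$. Therefore
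\[
2\int_1^2\!\int|\Ric|^2\,d\nu_\tau\,d\tau=S(1)-S(2)\le2\int_{1/2}^1S(\tau)\,d\tau+o(1)\to0 .\qedhere
\]
\end{proof}

By Proposition \ref{static}, \eqref{mono} and \eqref{S}, there are $\tau_i\in[1,2]$ with $\int|2\tau_i\nabla^2f-g|^2\,d\nu_{\tau_i}\to0$. We replace $g_i(t)$ by $\tau_i^{-1}g_i(\tau_it)$, and $r_i$ by $r_i/\sqrt2$. The new annulus $A_i$ is contained in the old one, and our assumptions and the value of $W$ are preserved. We call the resulting sequence \emph{normalized}, and consider only such sequences for the rest of the section.

From now on $g=g_i(-1)$, $\nu=\nu_1$ and $u=f(\cdot,-1)-\cN(1)$. Then
\begin{equation}\label{hess}
d\nu=(4\pi)^{-n/2}e^{-\cN(1)-u}\,dg,\qquad\int u\,d\nu=\frac n2,\qquad\int|2\nabla^2u-g|^2\,d\nu\to0 .
\end{equation}
Let $\gamma$ be the distribution of $|x|^2/4$ under the measure $(4\pi)^{-n/2}e^{-|x|^2/4}dx$ on $\R^n$. It is the probability measure on $(0,\infty)$ with density proportional to $s^{n/2-1}e^{-s}$.

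The first assertion below is a case of the almost soliton identities of \cite{Ba2}. The second uses Stein's characterization of $\gamma$ by integration by parts.

\begin{proposition}[Distribution of the potential]\label{law}
We have
\begin{equation}\label{eik}
\int\big||\nabla u|^2-u\big|\,d\nu\to0 .
\end{equation}
Moreover $\limsup_{i}\nu(\{u\in J\})\le\gamma(J)$ for every compact interval $J\subset(0,\infty)$.
\end{proposition}

\begin{proof}
For every smooth function $\phi$, integrating the divergence of $\phi(u)e^{-u}\nabla u$ gives
\begin{equation}\label{ibp}
\int\Big(\phi'(u)|\nabla u|^2+\phi(u)\big(\Delta u-|\nabla u|^2\big)\Big)d\nu=0 .
\end{equation}
With $\phi=1$, this and \eqref{hess} show that $\int|\nabla u|^2d\nu\to n/2$. So $h=|\nabla u|^2-u$ has mean $o(1)$. Its gradient is $(2\nabla^2u-g)(\nabla u)$, which tends to $0$ in $L^1(\nu)$ by the Cauchy--Schwarz inequality. Lemma \ref{bam}(ii) now gives \eqref{eik}.

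Let $m$ be a vague subsequential limit of the distributions of $u$, restricted to $(0,\infty)$. By \eqref{hess}, \eqref{eik} and \eqref{ibp},
\[
\int\Big(s\phi'(s)+\Big(\frac n2-s\Big)\phi(s)\Big)dm(s)=0\qquad\text{for all }\phi\in C_c^\infty(0,\infty).
\]
That is, $(sm)'=(\frac n2-s)m$, so $m$ is a constant multiple of $\gamma$. Its mass is at most $1$, and hence $m\le\gamma$.
\end{proof}

In the remaining two propositions we make the stronger assumption
\begin{equation}\label{S2}
\int_{A_i}|\Rm|^{n/2}\,dg_0\to0 .
\end{equation}

\begin{proposition}[Annuli of regularity]\label{ann}
Assume \eqref{S2}. There are $L,a\ge1$, depending only on $n$ and $Y$, such that for each fixed $L'\ge L+2$ the following hold on $\Omega=\{L\le d\le L'\}$ for large $i$.
\begin{itemize}
\item[(i)] For every $k\ge0$, $\nabla^k\Rm\to0$ uniformly on $\Omega\times[-1,0]$.
\item[(ii)] The function $u$ and each of its derivatives are bounded independently of $i$. Both $2\nabla^2u-g$ and $|\nabla u|^2-u$ tend to $0$ uniformly.
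\item[(iii)] We have $u<a^2/4$ on $\{L\le d\le L+1\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $L=4/c_1$, and take any points $y_i\in\Omega$. For large $i$ we have $B_0(y_i,L/2)\subset A_i$. Lemma \ref{small} gives $|\Rm|\le\frac14$ on $B_0(y_i,2)\times[-4,0]$. By Lemma \ref{vol} and Shi's estimates, the flows on $B_0(y_i,1)\times[-3,0]$ subconverge smoothly. The limit has $R\ge0$, and it is flat at time $0$ by \eqref{S2}. The strong maximum principle for $(\partial_t-\Delta)R=2|\Ric|^2$ shows that $R\equiv0$, and then that $\Ric\equiv0$. So the limit is static and flat. Since the $y_i$ were arbitrary, (i) follows.

By Lemma \ref{bam}(i) and \eqref{WN},
\begin{equation}\label{up}
K(\cdot,t;\cdot,s)\le C\qquad\text{if } -4\le s\le t-\tfrac14,\quad t\le0 .
\end{equation}
For $y\in B_0(y_i,1)$, \eqref{diag} gives $K(y,0;y,-1)\ge c$. Applying Lemma \ref{zhang} to $K(\cdot,\cdot;y,-1)$ on $[-\frac12,0]$, we obtain
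\begin{equation}\label{low}
K(x_i,0;y,-1)\ge c\,e^{-Cd(y)^2}.
\end{equation}
Since $\cN(1)\ge-Y$, this gives (iii) for a suitable $a$.

The function $K(x_i,0;\cdot,\cdot)$ is a bounded solution of the conjugate heat equation on $B_0(y_i,1)\times[-2,-\frac14]$. Interior estimates bound all its derivatives on $B_0(y_i,\frac12)$ at time $-1$. By \eqref{up} and \eqref{low}, the function $u$ and its derivatives are bounded on this ball, and the density of $\nu$ is bounded below there. So the integrands in \eqref{eik} and in the last limit of \eqref{hess} are uniformly Lipschitz near $y_i$, and their values at $y_i$ must tend to $0$. This proves (ii).
\end{proof}

\begin{proposition}[Conical necks]\label{neck}
Assume \eqref{S2}. There is a group $\Gamma$ with
\[
e^{-W}\le|\Gamma|\le e^Y
\]
such that, for infinitely many $i$, $M_i$ contains a two-sided embedded hypersurface diffeomorphic to $S^{n-1}/\Gamma$.
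\end{proposition}

\begin{proof}
Fix $b\ge a+2$ and use Proposition \ref{ann} with $L'=L+30b$. By part (i), $g=(1+o(1))g_i(0)$ on $\Omega$. Thus along a curve in $\Omega$ the function $d$ changes by at most twice the $g$-length. On $\Omega\cap\{u>a^2/8\}$ put $\varrho=2\sqrt u$. By part (ii),
\begin{equation}\label{rho}
|\nabla\varrho|=1+o(1),\qquad\nabla^2\varrho=\varrho^{-1}(g-d\varrho\otimes d\varrho)+o(1).
\end{equation}

\noindent\textsc{Step 1.} \emph{A closed level set.} Choose $y$ with $d(y)=L+5a$. A unit speed $g$-geodesic $\sigma:[-2a,2a]\to M_i$ with $\sigma(0)=y$ stays in $\{L+a\le d\le L+9a\}$. We have $(u\circ\sigma)''=\frac12+o(1)$ and $u(y)\ge-o(1)$, so $u>a^2/4$ at one of its endpoints. Join that endpoint to $y$ along $\sigma$, and then join $y$ to $\{d=L\}$ along a minimizing $g_i(0)$-geodesic towards $x_i$. By Proposition \ref{ann}(iii), this path contains a point $z$ with $\varrho(z)=a$ and $L+1<d(z)\le L+9a$.

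Let $\Sigma$ be the component of $\{\varrho=a\}\cap\{L<d<L'\}$ that contains $z$. It is a two-sided embedded hypersurface. By \eqref{rho} and the Gauss equation, its sectional curvatures are $a^{-2}+o(1)$. The points of $\Sigma$ within intrinsic distance $4a$ of $z$ satisfy $L+1\le d\le L+17a$, so they form a compact set. Since $\dim\Sigma\ge2$, the Bonnet--Myers argument shows that no minimizing geodesic from $z$ has length $\frac72a$. Hence $\Sigma$ is a closed manifold of diameter at most $7a$. For large $i$ it does not depend on $b$.

\smallskip
\noindent\textsc{Step 2.} \emph{The cone over $\Sigma$.} Flow $\Sigma$ along $\nabla\varrho/|\nabla\varrho|^2$ until $\varrho=b$. The trajectories avoid $\{L\le d\le L+1\}$ by Proposition \ref{ann}(iii), and $d\le L+17a+3b<L'$ along them. We obtain an embedding $\Phi:\Sigma\times[a,b]\to\Omega$ with $\varrho(\Phi(\cdot,s))=s$ and $\Phi^*g=|\nabla\varrho|^{-2}ds^2+h_s$. By \eqref{rho}, $\partial_sh_s=(2/s+o(1))h_s$ as quadratic forms. Therefore
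\begin{equation}\label{cone}
\Phi^*g=(1+o(1))\big(ds^2+s^2a^{-2}h_a\big).
\end{equation}

The image of $\Sigma\times[a,a+2]$ contains a $g$-ball of radius $\frac12$. By Lemma \ref{vol} and \eqref{cone}, the volume of $\Sigma$ is bounded below. By Proposition \ref{ann}, all derivatives of its curvature are bounded. So a subsequence of $(\Sigma,a^{-2}h_a)$ converges smoothly to a closed manifold of curvature $1$, that is, to some $S^{n-1}/\Gamma$.

Along this subsequence, for each $b$ and all large $i$, the annulus $\{a\le|x|\le b\}/\Gamma$ embeds into $M_i$ in such a way that $u=|x|^2/4$. The pulled back metrics converge uniformly to the flat metric, and their scalar curvatures converge uniformly to $0$.

\smallskip
\noindent\textsc{Step 3.} \emph{The order of $\Gamma$.} Let $J=[a^2/4,b^2/4]$. By \eqref{hess}, the $\nu$-measure of the embedded annulus tends to $e^{-W}|\Gamma|^{-1}\gamma(J)$. The annulus lies in $\{u\in J\}$, so Proposition \ref{law} gives $e^{-W}\le|\Gamma|$.

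Next use test functions supported in the annulus in the inequality $\mu(g,\tau)\ge-Y$, and let $i\to\infty$. On the flat cone, the functional in \eqref{mu} is then at least $-Y$ for all $\tau>0$ and all normalized $w\in C_c^\infty(\{|x|>a\}/\Gamma)$. By scaling, the same holds for $w\in C_c^\infty((\R^n\setminus\{0\})/\Gamma)$. Cutting off at $0$ and at infinity, we may take $\tau=1$ and $w^2=|\Gamma|(4\pi)^{-n/2}e^{-|x|^2/4}$. For this function the functional equals $-\log|\Gamma|$. Hence $|\Gamma|\le e^Y$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Let a flow satisfy \eqref{ent}, and let $B_{t_0}(x_0,r)\ne M$. Let $Q$ stand for $|\Rm|$ or for $R_+$. For $0<\delta<1$ and $0<\rho\le\delta r$ define the scale-invariant quantity
\[
e_\delta(\rho)=\cW_{x_0,t_0}(\delta^2\rho^2)-\cW_{x_0,t_0}(\delta^{-2}\rho^2)+\int_{\{\rho\le d_{t_0}(x_0,\cdot)<\rho/\delta\}}Q^{n/2}\,dg_{t_0}\ \ge0 .
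\]
At the scales $\rho_k=\delta^{2k-1}r$, $k\ge1$, the entropy terms telescope and the annuli are disjoint. By \eqref{WN},
\begin{equation}\label{sum}
\sum_{k\ge1}e_\delta(\rho_k)\le Y+\int_{B_{t_0}(x_0,r)}Q^{n/2}\,dg_{t_0}.
\end{equation}

\begin{lemma}[Key lemma]\label{key}
Let $Q=|\Rm|$. Assume that $n$ is odd and $M$ is orientable, or that $Y<\log2$. There is $\delta=\delta(n,Y)\in(0,1)$ such that, if $\rho\le\delta r$ and $e_\delta(\rho)\le\delta$, then $|\Rm|(x_0,t_0)\le C_n\rho^{-2}$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\delta_i\to0$. Translate and rescale them so that $t_0=0$ and $\rho=1$. They satisfy the assumptions of Section \ref{prop}, including \eqref{S2}, with $r_i=1/\delta_i$. By Lemma \ref{bam}(iii), $\cN(1)<-\eps_n$ for each $i$, so $W\le-\eps_n$.

After normalization, Proposition \ref{neck} gives a two-sided hypersurface $S^{n-1}/\Gamma\subset M_i$ with $1<|\Gamma|\le e^Y$. This is impossible if $Y<\log2$. If $n$ is odd, the only nontrivial choice is $\Gamma=\{\pm\mathrm{Id}\}$, and $S^{n-1}/\Gamma=\R P^{n-1}$ is not orientable. But a two-sided hypersurface of an orientable manifold is orientable.
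\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Suppose first that $n$ is odd and $M$ is not orientable. We lift the flow to the orientation double cover. The ball of radius $r$ about a lift of $x_0$ projects onto $B_{t_0}(x_0,r)$. So it is not the whole cover, and the integral in \eqref{main} at most doubles.

Condition \eqref{ent} also lifts. Indeed, let $w_1,w_2$ be the values of a test function on the two sheets, and put $w=(w_1^2+w_2^2)^{1/2}$ on $M$. Then
\[
|\nabla w|^2\le|\nabla w_1|^2+|\nabla w_2|^2,\qquad w^2\log w^2\ge w_1^2\log w_1^2+w_2^2\log w_2^2 .
\]
So the entropy of the cover is at least that of $M$. We may therefore assume that Lemma \ref{key} applies.

Let $I$ be the integral in \eqref{main}, and let $\delta$ be given by that lemma. By \eqref{sum}, there is $k\le1+(Y+I)/\delta$ with $e_\delta(\rho_k)\le\delta$. Hence
\[
|\Rm|(x_0,t_0)\le C_n\rho_k^{-2}\le C_nr^{-2}\delta^{-4k}\le Cr^{-2}e^{CI}.\qedhere
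\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
For $T/2\le t<T$ put
\begin{equation}\label{r}
t_0=t,\qquad r=\tfrac12\min\{1,\sqrt T\}\,D(t).
\end{equation}
Then $r^2\le t$, so \eqref{ent} holds with $Y$ independent of $t$. Since $2r\le\diam(M,g(t))$, no open ball of radius $r$ is all of $M$. Apply Theorem \ref{thm1} at a maximum point of $|\Rm|(\cdot,t)$ and take logarithms. This gives
\[
\int_M|\Rm|^{n/2}\,dg_t\ge c\log\Big(D(t)^2\max_M|\Rm|(\cdot,t)\Big)-C,
\]
and \eqref{rate} follows from \eqref{lower}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $Q=R_+$ in case (a) and $Q=|\Rm|$ in case (b). For $T/2\le t<T$ take $t_0$ and $r$ as in \eqref{r}, and let $x_0$ be the point $x_t$ of Subsection \ref{tangent}. We claim that there is $\delta\in(0,1)$, independent of $t$, such that
\begin{equation}\label{claim}
e_\delta(\rho)>\delta\qquad\text{whenever }\ \delta^{-1}\sqrt{T-t}\le\rho\le\delta r .
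\end{equation}
This applies to $\rho_k$ as long as $\delta^{2k}r\ge\sqrt{T-t}$. The theorem then follows from \eqref{sum}.

Suppose that the claim fails, with $\delta_i\to0$, times $t_i$ and scales $\lambda_i$ in place of $\rho$. Then $\lambda_i\to0$ and $(T-t_i)/\lambda_i^2\to0$. The flows $\lambda_i^{-2}g(t_i+\lambda_i^2t)$ satisfy the assumptions of Section \ref{prop}. In case (b) they also satisfy \eqref{S2}. We normalize the sequence, which changes $\lambda_i$ by a bounded factor.

These flows differ from $\lambda_i^{-2}g(T+\lambda_i^2t)$ by time translations that tend to $0$. Pass to a subsequence along which the latter converge to a tangent flow. By \eqref{TV}, $\nu_\tau$ differs from the corresponding measure $\bar\nu_s$ by $o(1)$ in total variation, uniformly for $\tau\in[1,2]$.

The tangent flow is Ricci-flat. Otherwise its Ricci tensor is nonzero at a regular point at time $-\frac32$. By smooth convergence there is then $\beta>0$ such that $\nu_\tau(\{|\Ric|\ge\beta\})\ge\beta$ for $|\tau-\frac32|\le\beta$ and all large $i$. This contradicts Proposition \ref{static}. In case (a) we have contradicted the hypothesis.

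In case (b), apply Proposition \ref{ann} with $L'=L+2$. The set $\Omega$ contains a unit ball of $g_i(0)$. By Lemma \ref{vol} and \eqref{low}, $\nu(\Omega)\ge\beta$ for some $\beta>0$. Also $\Rm\to0$ uniformly on $\Omega$. Choose a compact subset of the regular part at time $-1$ with measure greater than $1-\beta/2$. For large $i$, its image meets $\Omega$ in a set of measure at least $\beta/4$. Passing to the limit, we see that the curvature of the tangent flow vanishes on a set of positive measure. A Ricci-flat metric is real analytic, and the regular part is connected. So the tangent flow is flat, again contrary to the hypothesis. This proves \eqref{claim}.
\end{proof}

\appendix
\section{Sharpness of the quantitative bound}\label{app}

\noindent\textbf{The exponential.} Let $n\in\{5,7,9\}$. Angenent and Knopf \cite{AK} constructed non-flat asymptotically conical shrinking solitons $(N,h)$ of dimension $n$. Fix $p\in N$ with $\Rm_h(p)\ne0$. The curvature decays quadratically and the volume growth is Euclidean, so
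\[
\int_{B(p,r)}|\Rm_h|^{n/2}\,dh\le C\log r\qquad\text{for } r\ge2 .
\]
By Stolarski \cite{St}, the self-similar flow of $(N,h)$ is a smooth limit of rescalings of a Ricci flow on a closed manifold near its singular time. For each fixed $r$, these rescalings eventually satisfy the hypotheses of Theorem \ref{thm1}, with $Y$ independent of $r$.

Suppose that \eqref{main} held with $Ce^{CI}$ replaced by a continuous nondecreasing function $F(I)$. In the limit we would get $F(C\log r)\ge r^2|\Rm_h|(p)$ for all $r\ge2$. So $F$ grows at least exponentially.

\medskip
\noindent\textbf{The parity.} The Kummer construction gives Ricci-flat metrics on the K3 surface that converge, without collapsing, to a flat orbifold $T^4/\{\pm1\}$. Their curvatures are unbounded, while $\int|\Rm|^2$ is constant by the Gauss--Bonnet formula. Their diameters and volumes are bounded above and below, so they satisfy a uniform Sobolev inequality. As static flows they therefore satisfy \eqref{ent} with a fixed $Y$ and a fixed small $r$. Thus \eqref{main} fails for $n=4$ if $Y$ is unrestricted.

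\medskip
\noindent\textbf{The size of the manifold.} The round sphere near its extinction time shows that the condition $B_{t_0}(x_0,r)\ne M$ in Theorem \ref{thm1} cannot be omitted. It shows the same for the factor $D(t)^2$ in \eqref{rate}.

\end{document}
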